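\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\pe}{\mathsf p}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf The Liouville graph distance and heat kernel exponents:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding, Zeitouni and Zhang that, for every
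$\gamma\in(0,2)$, the Liouville graph distance has a scaling exponent $\chi$ and the
Liouville heat kernel decays off the diagonal like $\exp\{-t^{-\chi/(2-\chi)+o(1)}\}$.
The exponent exists because the diameter of every Euclidean ball is controlled by its
mass. The heat kernel is compared with the distance by a deterministic argument.
\end{abstract}

\section{Introduction}

Write $\V=[0,1]^2$, with interior $\V^o$, and consider a Gaussian free field (GFF) $h$
on $\V$ with zero boundary values. For $\gamma\in(0,2)$, the Liouville quantum gravity
(LQG) measure is
\begin{equation}\label{eq-M}
M(dz)=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma h_\epsilon(z)}\,dz ,
\end{equation}
where $h_\epsilon$ is the circle average; it gives no mass to the complement of $\V^o$.
Let $X$ be a standard Brownian motion killed on leaving $\V^o$, and let $F$ be its
positive continuous additive functional with Revuz measure $M$. The time change
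$Y_t=X_{F^{-1}(t)}$ is Liouville Brownian motion. Its continuous transition density
$\pe^\gamma_t(x,y)$ with respect to $M$ is the Liouville heat kernel. The Liouville
graph distance $D_{\gamma,\delta}(u,v)$ counts how many Euclidean balls, with rational
centers and $M$-mass at most $\delta^2$, are needed to cover some path from $u$ to $v$.

The purpose of this paper is to reprove the main result of \cite{DZZ}.

\begin{theorem}\label{thm-main}
For each $\gamma\in(0,2)$ there is a constant $\chi$, with
$$0<\chi\le \frac{4\big[(1+\gamma^2/4)-\sqrt{1+\gamma^4/16}\,\big]}{\gamma^2},$$
for which the following is true almost surely. Given distinct $u,v\in\V^o$ and
$\iota>0$, there is a finite $C$ such that, for all $\delta,t\in(0,1]$,
\begin{align}
C^{-1}\delta^{-\chi+\iota}&\le D_{\gamma,\delta}(u,v)\le C\delta^{-\chi-\iota},
\label{eq-main-1}\\
C^{-1}\exp\big\{-t^{-\frac{\chi}{2-\chi}-\iota}\big\}&\le \pe^\gamma_t(u,v)\le
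C\exp\big\{-t^{-\frac{\chi}{2-\chi}+\iota}\big\}.\label{eq-main-2}
\end{align}
For fixed $u,v,\iota$, one can take $C$ to be a measurable function of $h$.
\end{theorem}

We make three comments on the statement.
\begin{itemize}
\item The estimate \eqref{eq-main-1} comes from Proposition~\ref{prop-exponent}, and
\eqref{eq-main-2} follows from it through Proposition~\ref{prop-heat}. The bounds on
$\chi$ come from Lemma~\ref{lem-crude}.
\item In \cite{DZZ} the points $u,v$ are fixed in advance. Here one null set serves for
all pairs, at no extra cost.
\item It does not matter whether balls and paths are required to stay in $\V$. The proof
also covers the other usual normalization of $M$ and $F$; see Remark~\ref{rem-norm}.
\end{itemize}

\subsection{Background and related results}

The measure $M$ is an instance of Kahane's Gaussian multiplicative chaos
\cite{Kahane,DS,RV,BP}. Liouville Brownian motion was constructed in \cite{GRV16,Ber15},
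and its heat kernel in \cite{GRV14}. Continuity of the kernel, and off-diagonal bounds
with non-matching exponents, were obtained in \cite{MRVZ,AK}.

Theorem~\ref{thm-main} is due to Ding, Zeitouni and Zhang \cite{DZZ}, and we know of no
other proof. It is the starting point of the work of Ding and Gwynne \cite{DG} on the
dimension $d_\gamma=2/\chi$; in particular, \cite[Theorem~1.4]{DG} extends the distance
estimate to diameters and to distances between sets. The number $d_\gamma$ in turn enters
the construction of the LQG metric \cite{DDDF,GM}. For $\gamma=\sqrt{8/3}$, Andres,
Kajino, Kavvadias and Miller \cite{AKKM} proved heat kernel bounds on the quantum sphere
that hold for all pairs of points and are sharp up to logarithmic factors in the
exponential. None of the results in this paragraph is used below.

The proof in \cite{DZZ} works with a white noise decomposition of $h$, several truncated
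versions of it, and an approximate distance defined by a random dyadic partition. The
partition has to be regularized so that the fine field becomes conditionally independent
of it. Percolation arguments then serve to compare the distances, to prove subadditivity,
and to bound the heat kernel from below. Our proof needs no auxiliary field, no random
partition and no percolation estimate. Its inputs are the Markov property of the GFF, the
moments of $M$, Gaussian concentration, and the construction of $Y$ and $\pe^\gamma$.

\subsection{Proof strategy and organization}

Let $N(m)$ be the median distance between two reference points in a disc, when each ball
may carry a fraction $e^{-m}$ of the mass of the disc. The main step,
Proposition~\ref{prop-diam}, says roughly that in \emph{every} Euclidean ball $B$, any two
points are joined by about $N(m)$ balls, each carrying a fraction of about $e^{-m}$ of
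$M(B)$. Since this holds for all balls at once, it applies to the balls of a geodesic,
however these depend on the field. Submultiplicativity of $N$ is then immediate.

Two choices keep the proof of that proposition short. First, we measure mass relative to
the ambient ball, so the coarse field cancels and only the oscillation of a harmonic
function remains. Second, we prove concentration for the mass threshold at a fixed number
of balls, so distances at different thresholds never have to be compared. Very likely
crossings are then found by trying many independent parallel rows. This is done in
Section~\ref{sec-LGD}.

In Section~\ref{sec-heat} the field is frozen. For any measure with polynomial volume
bounds, the comparison between chains of balls and the heat kernel loses only powers of a
logarithm. The measure $M$ is not doubling, but only logarithmically many Euclidean scales
are relevant, and they can be treated one at a time. Section~\ref{sec-exponent} constructs
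the exponent and finishes the proof.

Several ideas are borrowed. The use of subadditivity in the scale together with Gaussian
concentration is from \cite{DZZ}, and so is the idea behind Lemma~\ref{lem-tail}, of
reaching a small set and then repairing the endpoints (compare \cite[Lemma~5.4]{DZZ}).
Bounding diameters by linking rectangle crossings across scales goes back to Ding and
Dunlap \cite{DD}; see also \cite[Proposition~3.9]{DG}. The independence of zero-boundary
fields in disjoint discs is used in a similar spirit in \cite{GM}. Lemma~\ref{lem-diag}
is a variant of the spectral arguments in \cite{MRVZ,AK}. The chaining in
Section~\ref{sec-heat} follows the usual scheme for diffusions on fractals \cite{Barlow}.
That balls of critical mass govern exponential decay is familiar from Shen's work
\cite{Shen} on Schr\"odinger operators, where a doubling condition is assumed.

\subsection{Notation}

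We identify $\R^2$ with $\mathbb C$. Balls are open, $B_r(x)$ has center $x$ and radius
$r$, and $2B$ is the ball concentric with $B$ of twice the radius. We put $\DD=B_1(0)$
and $\U=B_{1/2}(0)$. The notation $O\Subset\Omega$ means that $O$ is open and its closure
is a compact subset of $\Omega$.

For a measure $\nu$, a threshold $\mu>0$, an open set $U$ and sets $A,A'$, let
$\dd^\nu_\mu(A,A';U)$ be the least number of balls contained in $U$, each of $\nu$-mass
at most $\mu$, whose union contains a path from $A$ to $A'$. We omit $\nu$ when $\nu=M$,
and $U$ when $U=\R^2$. Since a path is compact, the balls can be shrunk so as to have
rational centers and radii. Thus these quantities are measurable, and
$D_{\gamma,\delta}=\dd_{\delta^2}$. They obey the triangle inequality for points. An
optimal family can be ordered as a \emph{chain}, in which consecutive balls intersect.

Constants $c,C$ are positive and may change from line to line. Unless we say otherwise,
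they are deterministic and depend only on $\gamma$ and on the sets that have been fixed.
The parameters $m$ and $n$ are real numbers.

\section{Preliminaries}

\subsection{Gaussian free field}

In what follows $\Omega$ is either $\V^o$ or $\DD$, the field $h$ is a zero-boundary GFF
on $\Omega$, and $M$ is given by \eqref{eq-M}. We refer to \cite{BP} for the facts in
this subsection. Let $\|f\|_\nabla^2=(2\pi)^{-1}\int|\nabla f|^2$. For an orthonormal
basis $(f_i)$ of $H^1_0(\Omega)$ consisting of functions in $C_c^\infty(\Omega)$, we have
$h=\sum_i\xi_if_i$ with independent standard Gaussians $\xi_i$. If $G_U$ denotes the Green
function of Brownian motion in $U$, then $h$ has covariance
$\pi G_\Omega(x,y)\le\log(2/|x-y|)$. By the Cauchy--Schwarz inequality, for
$f\in C_c^\infty(\Omega)$ and any probability measure $\nu$ on $\Omega$,
\begin{equation}\label{eq-CS}
\Big(\int f\,d\nu\Big)^2\le\|f\|_\nabla^2\iint\log\frac2{|x-y|}\,\nu(dx)\nu(dy).
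\end{equation}

For open $U\subset\Omega$, the Markov property gives $h=h^U+H$, where $h^U$ is a
zero-boundary GFF on $U$, and $H$ is independent of $h^U$ and harmonic in $U$. The field
$h^U$ is the orthogonal projection of $h$ on $H_0^1(U)$. Hence $h^U$ determines $h^{U'}$
for $U'\subset U$, and the fields associated with disjoint open sets are independent.

\subsection{Liouville quantum gravity}

Adding a continuous function $f$ to the field multiplies its measure by $e^{\gamma f}$.
Transporting the field by a similarity transports the measure, up to a constant factor
\cite[Proposition~2.1]{DS}. We use the standard moment bound
(\cite[Section~2]{RV}, \cite[Chapter~3]{BP}): for a GFF on a disc or a square $\Omega$,
any $O\Subset\Omega$ and any real $p<4/\gamma^2$,
\begin{equation}\label{eq-moment}
\E M(B_r(x))^p\le C_{p,O}\,r^{\zeta(p)}\quad\text{if }B_r(x)\subset O,
\qquad \zeta(p)=\Big(2+\frac{\gamma^2}2\Big)p-\frac{\gamma^2}2p^2 .
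\end{equation}

\begin{lemma}\label{lem-volume}
There is $\alpha=\alpha(\gamma)\in(0,1]$ such that
$\Lambda=\sup_{x\in\R^2,\,r>0}r^{-\alpha}M(B_r(x))$ has finite expectation. Also, almost
surely, $\inf\{r^{-8}M(B_r(x)):B_r(x)\subset O\}>0$ for every $O\Subset\Omega$.
\end{lemma}

\begin{proof}
Take $p\in(1,4/\gamma^2)$, so that $\zeta(p)>2$, and then $\alpha$ with
$2+\alpha p<\zeta(p)$. Realize $h$ as the zero-boundary part in $\Omega$ of a GFF on
$B_{10}(0)$ with measure $M'$. On $\Omega$ we have $M'=e^{\gamma H}M$ with $H$ centered
and independent of $h$, so $\E[M'\mid h]\ge M$. By Jensen's inequality, \eqref{eq-moment}
holds with this $p$ for all balls of radius at most $2$. Therefore
$$\sum_{k\ge0}\ \sum_{x\in2^{-k}\Z^2}\big(2^{\alpha k}M(B_{2^{1-k}}(x))\big)^p$$
has finite expectation, and this sum dominates $c\Lambda^p$. Similarly, since
$\zeta(-1)>-6$, the sum of $2^{-8k}M(B_{2^{-k}}(x))^{-1}$ over those $k\ge0$ and
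$x\in2^{-k}\Z^2$ for which the ball lies in $O$ has finite expectation. Every ball in $O$
contains one of these balls of comparable radius.
\end{proof}

The next estimate will control both Gaussian shifts and occupation times.

\begin{lemma}\label{lem-log}
Let $L\ge1$, and let $\nu$ be a measure of total mass at most $b$ such that
$\nu(B_r(x))\le be^Lr^\alpha$ for all $x,r$. Then
$\int\log_+(2/|x-y|)\,\nu(dy)\le CbL$ for every $x$.
\end{lemma}

\begin{proof}
The integral equals
$\int_0^\infty\nu(B_{2e^{-s}}(x))\,ds\le b\int_0^\infty\min\{1,2e^{L-\alpha s}\}\,ds$.
\end{proof}

Our reference object is the random probability measure $\bar M=M(\,\cdot\cap\U)/M(\U)$,
built from the GFF on $\DD$. Inside any ball, the LQG measure is close to a multiple of a
copy of $\bar M$.

\begin{lemma}\label{lem-block}
For each ball $U$ with $2U\subset\Omega$ there are a random probability measure
$\bar M_U$ on $U$ and a random variable $\omega_U\ge0$ with these properties.
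\begin{enumerate}
\item[(a)] $\bar M_U$ is determined by $h^{2U}$. It has the law of the image of $\bar M$
under any similarity taking $\U$ onto $U$.
\item[(b)] $e^{-\omega_U}\bar M_U(S)\le M(S)/M(U)\le e^{\omega_U}\bar M_U(S)$ for all
Borel $S\subset U$.
\item[(c)] $\P(\omega_U>s)\le2e^{-cs^2}$ for $s>0$, with $c$ depending only on $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h^{2U}+H$. Let $\bar M_U$ be the LQG measure of $h^{2U}$, restricted to $U$ and
normalized, and let $\omega_U=\gamma(\sup_UH-\inf_UH)$. Then (a) and (b) hold.

For (c), rescale so that $2U=\DD$. Let $Pf$ be the harmonic part in $\DD$ of a function
$f$ in the Cameron--Martin space of $h$. Its Dirichlet energy is at most that of $f$. The
mean value property of $\nabla Pf$ therefore gives $|Pf(w)-Pf(0)|\le C\|f\|_\nabla$ for
$|w|\le3/4$. So the centered Gaussian variable $H(w)-H(0)=\sum_i\xi_i(Pf_i(w)-Pf_i(0))$
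has variance at most $C$ for such $w$. By the mean value property of $H$, the variable
$\omega_U$ is at most $C$ times the average of $|H-H(0)|$ over $B_{3/4}(0)$. Jensen's
inequality now yields $\E e^{c\omega_U^2}\le2$.
\end{proof}

We use Gaussian concentration in the following form.

\begin{lemma}\label{lem-Gauss}
Let $\tau>0$, and let $\mathcal A,\mathcal A'$ be Borel sets of probability measures on
$\U$. Suppose that no $\nu'\in\mathcal A'$ is proportional to $e^{\gamma f}\nu$ with
$\nu\in\mathcal A$, $f\in C_c^\infty(\DD)$ and $\|f\|_\nabla\le\tau$. Then
$\P(\bar M\in\mathcal A)\,\P(\bar M\in\mathcal A')\le e^{-\tau^2/4}$.
\end{lemma}

\begin{proof}
If two Borel subsets of $\R^k$ are at distance at least $\tau$, then the product of their
standard Gaussian measures is at most $e^{-\tau^2/4}$ \cite{Maurey}. Let
$\mathcal T_k=\sigma(\xi_i:i>k)$. The measure $M$ equals
$\exp\{\gamma\sum_{i\le k}\xi_if_i\}$ times a $\mathcal T_k$-measurable measure. Given
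$\mathcal T_k$, the two events thus correspond to sets of vectors $(\xi_1,\dots,\xi_k)$ at
distance at least $\tau$, and
$$\P(\bar M\in\mathcal A\mid\mathcal T_k)\,\P(\bar M\in\mathcal A'\mid\mathcal T_k)
\le e^{-\tau^2/4}.$$
Let $k\to\infty$, using backward martingale convergence and Kolmogorov's zero-one law.
\end{proof}

\subsection{Liouville Brownian motion}\label{sec-LBM}

Here $\Omega=\V^o$ and $G=G_{\V^o}$. We write $P_x,E_x$ for the law and expectation of
$X$ started at $x$ with $h$ fixed, and $T_U$ for the exit time of $X$ from $U$. The
following facts belong to the construction of $Y$ and its heat kernel; see \cite{GRV16},
\cite[Section~2 and Proposition~5.2]{AK}, and, for the zero-boundary field,
\cite[Section~2]{Ber25}. Almost surely, $F$ is defined for all starting points, $Y$ is a
strong Markov process, and
\begin{equation}\label{eq-occupation}
E_x\int_0^{T_U}\mathbf 1_S(X_s)\,dF(s)=\int_SG_U(x,y)\,M(dy)
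\end{equation}
for all open $U\subset\V^o$, Borel $S\subset U$ and $x\in U$. Moreover, $\pe^\gamma$ is
jointly continuous, and for all $t>0$ and $x,y\in\V^o$,
\begin{equation}\label{eq-spectral}
\pe^\gamma_t(x,y)=\sum_je^{-\lambda_jt}e_j(x)e_j(y),\qquad
e_j(x)=\lambda_j\int G(x,y)e_j(y)\,M(dy),
\end{equation}
where $\lambda_j>0$ and $(e_j)$ is an orthonormal basis of $L^2(M)$ made of continuous
functions. In the next lemma the constants depend on $h$.

\begin{lemma}\label{lem-diag}
Almost surely, $\pe^\gamma_t(x,y)\le Ct^{-2}$ for all $t,x,y$. In addition, for each
$v\in\V^o$ there is $c>0$ such that $\pe^\gamma_t(x,y)\ge c$ whenever $t\le1$ and
$|x-v|,|y-v|\le ct^{8/\alpha}$.
\end{lemma}

\begin{proof}
Put $g_x=G(x,\cdot)$. By \eqref{eq-spectral},
$\pe^\gamma_t(x,y)=\langle g_x,A_tg_y\rangle$ in $L^2(M)$, where
$A_te_j=\lambda_j^2e^{-\lambda_jt}e_j$. Note that $\|A_t\|\le t^{-2}$.
Lemma~\ref{lem-volume} gives $\sup_x\int|x-y|^{-\alpha/2}M(dy)<\infty$, so
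$\sup_x\|g_x\|<\infty$. This proves the first claim.

The function $\pi G(x,y)+\log|x-y|=E_y\log|x-X_{T_{\V^o}}|$ is Lipschitz in $x$ near $v$,
uniformly in $y$. Also,
$$\big|\log|x-y|-\log|v-y|\big|\le
C\Big(\frac{|x-v|}{\min\{|x-y|,|v-y|\}}\Big)^{\alpha/4}.$$
Hence $\|g_x-g_v\|\le C|x-v|^{\alpha/4}$ for $x$ near $v$. For $x,y$ near $v$ it follows
that
$$|\pe^\gamma_t(x,y)-\pe^\gamma_t(v,v)|\le Ct^{-2}(|x-v|+|y-v|)^{\alpha/4}.$$
Finally, $g_v\ne0$, so some $e_j(v)$ is nonzero, and
$\pe^\gamma_t(v,v)\ge\pe^\gamma_1(v,v)>0$ for $t\le1$.
\end{proof}

\subsection{Crude bounds on the Liouville graph distance}

For $m\in\R$ and $A,A'\subset\U$, define
$$\Delta_m(A,A')=\dd^{\bar M}_{e^{-m}}(A,A';\U),\qquad
\Delta_m=\Delta_m(-\tfrac18,\tfrac18).$$
Let $N(m)$ be the least integer with $\P(\Delta_m\le N(m))\ge1/2$. The smaller root of
$\zeta(p)=1$ is
$$p_*=\frac{2\big[(1+\gamma^2/4)-\sqrt{1+\gamma^4/16}\,\big]}{\gamma^2},$$
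and $p_*<1/2$ because $\zeta(1/2)>1$.

\begin{lemma}\label{lem-crude}
For each $p\in(p_*,1)$ we have $ce^{m/8}\le N(m)\le C_pe^{pm}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-volume}, a ball in $\U$ of $\bar M$-mass at most $e^{-m}$ has radius at
most $We^{-m/8}$, where $W$ is an almost surely finite random variable not depending on
$m$. This gives the lower bound.

For a dyadic subinterval $I$ of $[-\frac18,\frac18]$, let $B_I\subset\U$ be the ball of
radius $|I|$ about its midpoint. Since $\zeta(p)>1$, \eqref{eq-moment} shows that
$\sum_IM(B_I)^p$ has finite expectation. Starting from the whole segment, bisect $I$
whenever $\bar M(B_I)>e^{-m}$. The number of bisections is at most
$e^{pm}\sum_I\bar M(B_I)^p$, and the balls of the final intervals cover the segment. So
$\sup_{m\ge1}e^{-pm}\Delta_m$ is almost surely finite, which gives the upper bound.
\end{proof}

\section{Liouville graph distance: concentration and diameters}\label{sec-LGD}

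This section is devoted to the following estimate, valid for both choices of $\Omega$.

\begin{prop}\label{prop-diam}
Let $n$ be large and $1\le m\le n$. With probability at least $1-Ce^{-n}$, the following
holds for all balls $B\subset\Omega$ and all $\mu\ge e^{-2n}$ simultaneously:
$$\text{if }\ M(B)\le\mu\,e^{m-n^{2/3}},\quad\text{then }\
\dd_\mu(x,y;B)\le n^4N(m)\ \text{ for all }x,y\in B .$$
\end{prop}

\subsection{Concentration of the threshold}

\begin{lemma}\label{lem-conc}
There is $C_0=C_0(\gamma)$ with the following property. Let $n\ge1$, $m\le n$ and
$\tau,N>0$, and let each of $A,A'\subset\U$ be a point or a ball. If
$q=\P(\Delta_m(A,A')\le N)\ge2C_0e^{-n}$, then
$$\P\big(\Delta_{m-C_0\tau\sqrt n}(A,A')>N\big)\le2q^{-1}e^{-\tau^2/4}+C_0e^{-n}.$$
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of probability measures $\nu$ on $\U$ with
$\nu(B_r(x))\le e^{2n}r^\alpha$ for all $x,r$. By Lemma~\ref{lem-volume} and
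\eqref{eq-moment} with $p=-1$,
$$\P(\bar M\notin\mathcal G)\le\P(\Lambda>e^n)+\P(M(\U)<e^{-n})\le Ce^{-n}.$$
Suppose that $\nu,\nu'\in\mathcal G$ and $\nu'=Z^{-1}e^{\gamma f}\nu$, where
$f\in C_c^\infty(\DD)$ and $\|f\|_\nabla\le\tau$. Let $B$ be a ball with
$\nu'(B)\ge e^{-n}$. Both $\nu$ and $\nu'(\,\cdot\cap B)/\nu'(B)$ satisfy the hypothesis of
Lemma~\ref{lem-log} with $b=1$ and $L=3n$. By \eqref{eq-CS}, the integral of $\gamma f$
against either of them is at most $\kappa=C\tau\sqrt n$ in absolute value. Two
applications of Jensen's inequality give
$$Z=\int e^{\gamma f}d\nu\ge e^{-\kappa},\qquad
\nu(B)=Z\int_Be^{-\gamma f}d\nu'\ge e^{-2\kappa}\nu'(B).$$
Consequently, every ball with $\nu(B)\le e^{-m}$ satisfies
$\nu'(B)\le\max\{e^{-n},e^{-m+2\kappa}\}=e^{-m+2\kappa}$. For $C_0$ large,
Lemma~\ref{lem-Gauss} therefore applies to the events
$\{\bar M\in\mathcal G,\ \Delta_m(A,A')\le N\}$ and
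$\{\bar M\in\mathcal G,\ \Delta_{m-C_0\tau\sqrt n}(A,A')>N\}$. The first of them has
probability at least $q/2$, and the claim follows.
\end{proof}

\subsection{Crossings of a ball}

A \emph{horizontal crossing} of $B_\rho(z)$ is a path in the strip
$\{w:|\im(w-z)|<\rho/4\}$ that joins the two lines $\re(w-z)=\pm\rho/2$. Vertical
crossings are defined by exchanging the coordinates. For distinct $x,y$, put
\begin{equation}\label{eq-Uxy}
U_{x,y}=B_{2|x-y|}\big(\tfrac{x+y}2\big).
\end{equation}
There is a similarity taking $(\U,-\frac18,\frac18)$ to $(U_{x,y},x,y)$.

\begin{lemma}\label{lem-cross}
Let $n$ be large, $1\le m\le n$, and let $B\subset\Omega$ be a ball. With probability at
least $1-e^{-n^{5/4}}$, the ball $B$ has a horizontal and a vertical crossing, each covered
by at most $n^{5/2}N(m)$ balls that lie in $B$ and have mass at most $e^{-m+n^{2/3}}M(B)$.
How large $n$ must be depends only on $\gamma$.
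\end{lemma}

\begin{proof}
We treat the horizontal direction; the other is identical. Write $B=B_\rho(z)$,
$K=\lceil n^2\rceil$ and $\ell=\rho/(32K)$. For $0\le j<K$, the $j$th \emph{row} consists
of the points $z+k\ell+8j\ell\sqrt{-1}$ with $k\in\Z$, $|k|\le16K$. For each of its $32K$
pairs $x,y$ of consecutive points, the ball $2U_{x,y}$ has radius $4\ell$ and lies in
$$S_j=B\cap\{w:|\im(w-z)-8j\ell|<4\ell\}.$$
The sets $S_j$ are disjoint and lie in the strip $|\im(w-z)|<\rho/4$.

Call a row \emph{good} if each of its consecutive pairs satisfies
$$\dd^{\bar M_U}_{\exp\{-m+C_0n^{0.6}\}}(x,y;U)\le N(m),\qquad U=U_{x,y}.$$
By Lemma~\ref{lem-block}(a), and Lemma~\ref{lem-conc} with $\tau=n^{0.1}$, a row fails to
be good with probability at most $32K(4e^{-n^{0.2}/4}+C_0e^{-n})\le1/2$. Whether the $j$th
row is good is determined by $h^{S_j}$, so the rows are independent. Using also
Lemma~\ref{lem-block}(c), we find that outside an event of probability at most
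$$2^{-K}+64K^2e^{-cn^{4/3}}\le\tfrac12e^{-n^{5/4}},$$
some row is good and $\omega_U\le n^{2/3}/2$ for all the balls $U$ under consideration.
The paths along a good row concatenate to a horizontal crossing, covered by at most
$32KN(m)\le n^{5/2}N(m)$ balls. By Lemma~\ref{lem-block}(b), each of these balls has mass
at most $e^{\omega_U-m+C_0n^{0.6}}M(U)\le e^{-m+n^{2/3}}M(B)$.
\end{proof}

\subsection{From crossings to diameters}

\begin{proof}[Proof of Proposition~\ref{prop-diam}]
Set $\epsilon=e^{-4n/\alpha}$. A \emph{grid ball} is a ball in $\Omega$ with center in
$\epsilon\Z^2$ and radius in $\epsilon\mathbb N$. There are at most $C\epsilon^{-3}$ of
them. So, with probability at least $1-Ce^{-n}$, we have $\Lambda\le e^n$ and the
conclusion of Lemma~\ref{lem-cross} holds for all grid balls. On this event, every ball of
radius at most $112\epsilon$ has mass at most $e^{-2n}$. The rest of the argument is
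deterministic.

Let $B=B_\rho(z)$ and $\mu$ be as in the statement. If $\rho<100\epsilon$, the single ball
$B$ suffices. Otherwise, fix $x\in B$ and shrink $B$ towards $x$:
\begin{equation}\label{eq-shrink}
B_i=x+0.9^i(B-x)=B_{\rho_i}(z_i),\qquad i\ge0 .
\end{equation}
These balls are nested, they contain $x$, and $|z_{i+1}-z_i|\le0.1\rho_i$. Let $I\le Cn$
be the last index with $\rho_I\ge100\epsilon$. For $i\le I$, choose a grid ball
$B_{\rho_i'}(z_i')\subset B_i$ with $|z_i'-z_i|\le\epsilon$ and
$\rho_i'\ge\rho_i-2\epsilon$. Let $\Gamma_i$ be the crossing of this grid ball given by
Lemma~\ref{lem-cross}, horizontal for even $i$ and vertical for odd $i$. It is covered by
at most $n^{5/2}N(m)$ balls that lie in $B_i$ and have mass at most $\mu$. As $B_0=B$, we
can choose $\Gamma_0$ independently of $x$.

For $i<I$, the radii $\rho_i',\rho_{i+1}'$ belong to $[0.88\rho_i,\rho_i]$, and
$|z_{i+1}'-z_i'|\le0.12\rho_i$. Because $0.88/2>1/4+0.12$, both $\Gamma_i$ and
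$\Gamma_{i+1}$ traverse the rectangle in which their two strips overlap, in perpendicular
directions. Hence they intersect. The ball $B_I$ contains both $\Gamma_I$ and $x$. Its
radius is less than $112\epsilon$, so its mass is at most $\mu$.

We have thus connected every $x\in B$ to the same path $\Gamma_0$. Any two points of $B$
are therefore joined using at most $2(Cn+1)n^{5/2}N(m)+2\le n^4N(m)$ balls.
\end{proof}

\section{Liouville heat kernel}\label{sec-heat}

In this section $\Omega=\V^o$, and we fix a realization of $h$ for which $\Lambda<\infty$,
the lower bound of Lemma~\ref{lem-volume} holds, and the statements of
Section~\ref{sec-LBM} hold. Nothing else about $M$ is used. Constants may depend on this
realization and on $u,v,O,\rho$ below, but not on $\mu$ or $t$.

\begin{prop}\label{prop-heat}
Let $u,v$ be distinct points of $O\Subset\V^o$, and let $\rho>0$ satisfy
$2\rho<\min\{|u-v|,\dist(\{u,v\},\partial\V)\}$. Put
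$$L=\log\mu^{-1},\qquad d^+=\dd_\mu(u,v;O),\qquad
d^-=\min_{w\in\{u,v\}}\dd_\mu(w,\partial B_\rho(w)).$$
Then, for all small $\mu$ and all $t\in(0,1]$,
\begin{align}
\pe^\gamma_t(u,v)&\ge\exp\{-CLd^+\}\qquad\text{if }t\ge CL^2\mu\,d^+,\label{eq-lower}\\
\pe^\gamma_t(u,v)&\le CLt^{-2}\exp\Big\{\frac t\mu-\frac{d^-}{CL^2}\Big\}.\label{eq-upper}
\end{align}
\end{prop}

Call a ball \emph{light} if its mass is at most $\mu$, and \emph{heavy} otherwise. We take
$\mu\le\min\{e^{-1},\Lambda^{-1}\}$, so that all balls of radius at most $\mu^{2/\alpha}$
are light. Apply Lemma~\ref{lem-log} to the restriction of $M$ to a set $S$, with
$b=\max\{M(S),\mu\}$ and with $2L$ in place of $L$. In view of \eqref{eq-occupation}, this
gives a constant $C_1\ge1$ such that
\begin{equation}\label{eq-mean}
\sup_{x\in U}E_x\int_0^{T_U}\mathbf 1_S(X_s)\,dF(s)\le C_1L\max\{M(S),\mu\}
\end{equation}
for all open $U\subset\V^o$ and Borel $S\subset U$.

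\subsection{Lower bound}

\begin{proof}[Proof of \eqref{eq-lower}]
Let $\epsilon=\mu^{9/\alpha}$. Say that two balls are \emph{adjacent} if their radii are
within a factor $2$ of each other and the distance between their centers is at most a
quarter of the smaller radius. We first link $B_\epsilon(u)$ to $B_\epsilon(v)$ by a
sequence of at most $CLd^+$ light balls in $\V^o$, each adjacent to the next.

Take a chain of $d^+$ light balls in $O$ from $u$ to $v$. Enlarge to radius $\epsilon$
those that are smaller; they remain light. Let $B$ be a ball of the chain and $x\in B$.
Shrink $B$ towards $x$ as in \eqref{eq-shrink} until the radius lies in
$(0.9\epsilon,\epsilon]$. Then move the center to $x$ in five equal steps, using balls of
radius $\epsilon$. This links $B$ to $B_\epsilon(x)$ through at most $CL$ adjacent light
balls, which lie in $\V^o$ when $\mu$ is small. Doing this at $u$, at $v$, and at a common
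point of each two consecutive balls of the chain gives the required sequence.

The \emph{core} of a ball is the closed concentric ball of half its radius. Let $B,B'$ be
consecutive in our sequence. Started anywhere in the core of $B$, the motion $X$ hits the
core of $B'$ before leaving $B$ with probability at least an absolute constant $c_0$. By
\eqref{eq-mean} and Markov's inequality, it does so while $F$ increases by at most
$2C_1L\mu/c_0$, with probability at least $c_0/2$. Let $S$ be the hitting time of
$\overline{B_\epsilon(v)}$ by $Y$. The strong Markov property yields
$$P_u(S\le CL^2\mu\,d^+)\ge e^{-CLd^+}.$$

Now let $t\in[2CL^2\mu\,d^+,1]$. Since $t\ge\mu$ and $\mu$ is small, Lemma~\ref{lem-diag}
gives $\pe^\gamma_s(x,y)\ge c$ for $s\in[t/2,t]$ and $x,y\in\overline{B_\epsilon(v)}$. By
the strong Markov property at $S$, for every $r\le\epsilon$,
$$P_u(Y_t\in B_r(v))\ge c\,e^{-CLd^+}M(B_r(v)).$$
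Divide by $M(B_r(v))$, let $r\to0$, and increase $C$.
\end{proof}

\subsection{Upper bound}

Near a heavy ball, the clock $F$ has a fair chance of advancing by $\mu$.

\begin{lemma}\label{lem-slow}
If $B=B_r(x)$ is heavy and $2B\subset\V^o$, then $E_xe^{-F(T_{2B})/\mu}\le1-c/L$.
\end{lemma}

\begin{proof}
Let $Z=\int_0^{T_{2B}}\mathbf 1_B(X_s)\,dF(s)$ and $R=C_1LM(B)\ge\mu$. Since
$G_{2B}(x,y)\ge\pi^{-1}\log2$ for $y\in B$, we have $E_xZ\ge cM(B)$. By \eqref{eq-mean},
$\sup_yE_yZ\le R$, so the Markov property gives Kac's bound $E_xZ^2\le2R\,E_xZ$. Hence
$$E_x\big[1-e^{-F(T_{2B})/\mu}\big]\ge E_x\big[1-e^{-Z/(2R)}\big]
\ge\frac{E_xZ}{2R}-\frac{E_xZ^2}{8R^2}\ge\frac{E_xZ}{4R}\ge\frac cL.\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{eq-upper}]
Let $T=T_{B_\rho(u)}$. We claim that
\begin{equation}\label{eq-Laplace}
E_ue^{-F(T)/\mu}\le CL\exp\{-d^-/(CL^2)\}.
\end{equation}
For $x\in\overline{B_\rho(u)}$, let $s(x)$ be the largest $s\in\{1,\frac12,\frac14,\dots\}$
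for which $B_s(x)$ is light. When $\mu$ is small, Lemma~\ref{lem-volume} gives
$\mu^{2/\alpha}/2\le s(x)\le\rho/8$. So $s(\cdot)$ takes at most $C_2L$ values, and
$B_{2s(x)}(x)$ is heavy. For each value $s$, choose a maximal subset $\mathcal N_s$ of
$\{x:s(x)=s\}$ with mutual distances at least $s$, and put
$\mathcal B_s=\{B_s(y):y\in\mathcal N_s\}$. These families consist of light balls, and
together they cover $\overline{B_\rho(u)}$. The path $X[0,T]$ must therefore meet at least
$d^-$ of the balls. Thus, for some $s$, it meets at least $d^-/(C_2L)$ balls of
$\mathcal B_s$.

Fix $s$, and let $W$ be the union of the closures of the balls in $\mathcal B_s$. Let
$S_1$ be the hitting time of $W$ by $X$. Recursively, let $S_j'$ be the first time after
$S_j$ at which $X$ is at distance $6s$ from $X_{S_j}$, and let $S_{j+1}$ be the first time
in $[S_j',\infty)$ at which $X\in W$. During $[S_j,S_{j+1})$ the path can only meet those
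balls of $\mathcal B_s$ whose centers are within $7s$ of $X_{S_j}$, and there are at most
$225$ of these. Consequently, with $J=\lfloor d^-/(226C_2L)\rfloor$, we have $S_{J+1}\le T$
for at least one value of $s$.

On $\{S_j\le T\}$, the ball $B_{3s}(X_{S_j})$ contains $B_{2s}(y)$ for some
$y\in\mathcal N_s$, so it is heavy. Its double lies in $\V^o$. By Lemma~\ref{lem-slow} and
the strong Markov property at $S_j$,
$$E_u\big[e^{-F(S_{j+1})/\mu};\,S_{j+1}\le T\big]\le
(1-c/L)\,E_u\big[e^{-F(S_j)/\mu};\,S_j\le T\big].$$
Iterating and summing over $s$, we get $E_ue^{-F(T)/\mu}\le C_2L(1-c/L)^J$. This proves
\eqref{eq-Laplace}. The same bound holds with $v$ in place of $u$.

Finally, write $\pe^\gamma_t(u,v)=\int\pe^\gamma_{t/2}(u,y)\pe^\gamma_{t/2}(v,y)\,M(dy)$.
Every $y$ lies outside $B_\rho(u)$ or outside $B_\rho(v)$. So, by Lemma~\ref{lem-diag},
$$\pe^\gamma_t(u,v)\le Ct^{-2}\sum_{w\in\{u,v\}}P_w\big(F(T_{B_\rho(w)})\le t\big)
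\le Ct^{-2}e^{t/\mu}\sum_{w\in\{u,v\}}E_we^{-F(T_{B_\rho(w)})/\mu},$$
and \eqref{eq-upper} follows from \eqref{eq-Laplace}.
\end{proof}

\section{Existence of the distance exponent}\label{sec-exponent}

\begin{prop}\label{prop-exponent}
There is $a=a(\gamma)\in[1/8,p_*]$ such that, for $\Omega=\V^o$, the following holds
almost surely as $\mu\to0$.
\begin{enumerate}
\item[(i)] For all $u,v\in\V^o$ there is $O\Subset\V^o$ with
$\dd_\mu(u,v;O)\le\mu^{-a-o(1)}$.
\item[(ii)] For all $u\in\V^o$ and $\rho>0$ we have
$\dd_\mu(u,\partial B_\rho(u))\ge\mu^{-a+o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main} (assuming Proposition~\ref{prop-exponent})]
Put $\chi=2a$, which lies in the stated range. Then $a/(1-a)=\chi/(2-\chi)$; call this
number $b$. It is enough to consider $\iota<b$. Take $O$ from (i), and $\rho$ as in
Proposition~\ref{prop-heat}. Since $d^-\le\dd_\mu(u,v)\le d^+$, all three quantities are
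$\mu^{-a+o(1)}$. With $\mu=\delta^2$, this gives \eqref{eq-main-1} for small $\delta$.

If $\mu=t^{1/(1-a)+\iota}$, then $L^2\mu\,d^+=t^{1+(1-a)\iota+o(1)}$ and
$Ld^+=t^{-b-a\iota+o(1)}$. As $a<1$, \eqref{eq-lower} applies and gives the lower bound in
\eqref{eq-main-2} for small $t$. If $\mu=t^{1/(1-a)-\iota}$, then $t/\mu=t^{-b+\iota}$,
while $d^-/L^2=t^{-b+a\iota+o(1)}$ is much larger. So \eqref{eq-upper} gives the upper
bound for small $t$.

For $\delta$ bounded away from $0$, the distance $D_{\gamma,\delta}(u,v)$ is at least $1$
and is bounded, by monotonicity. The function $t\mapsto\pe^\gamma_t(u,v)$ is continuous.
It is also positive: we have $\pe^\gamma_s(u,v)>0$ for small $s$ and
$\pe^\gamma_{t-s}(v,v)>0$, so the Chapman--Kolmogorov integral is positive by continuity
and the full support of $M$. Thus a finite $C$ covers the remaining values of $\delta$ and
$t$. By the same monotonicity and continuity, the best $C$ is a supremum over rational
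$\delta$ and $t$, and is therefore measurable.
\end{proof}

Proposition~\ref{prop-exponent} rests on two lemmas about the reference disc.

\begin{lemma}\label{lem-limit}
The limit $a=\lim_{m\to\infty}m^{-1}\log N(m)$ exists and lies in $[1/8,p_*]$.
\end{lemma}

\begin{lemma}\label{lem-tail}
For each $\iota>0$ there is $\theta>0$ such that, for all large $n$ and with
$\eta=e^{-\theta n}$,
$$\P\Big(\Delta_n\big(B_\eta(-\tfrac18),B_\eta(\tfrac18)\big)\le e^{(a-\iota)n}\Big)
\le e^{-5\theta n}.$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-exponent} (assuming Lemmas~\ref{lem-limit}
and~\ref{lem-tail})]
In this proof $n$ runs through the integers.

(i) By the Borel--Cantelli lemma, almost surely the conclusion of
Proposition~\ref{prop-diam} with $m=n$ holds for all large $n$. Cover the segment from $u$
to $v$ by a chain of $k$ balls with closures in $\V^o$, and let $O$ be their union. For
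large $n$ we have $M(\V)\le e^{n^{2/3}}$. So, with $\mu_n=e^{-n+2n^{2/3}}$,
$$\dd_{\mu_n}(u,v;O)\le kn^4N(n)=e^{an+o(n)}.$$
Monotonicity in $\mu$ gives (i).

(ii) The distance is non-decreasing in $\rho$. It therefore suffices to fix a small
rational $\rho$ and a rational $\iota>0$, and to treat all $u$ in
$\V_\rho=\{u\in\V:\dist(u,\partial\V)\ge10\rho\}$ together. Take $\theta$ and $\eta$ from
Lemma~\ref{lem-tail}. Consider the pairs $x,y\in(\rho\eta/10)\Z^2$ with
$\dist(x,\V_\rho)\le\rho/10$ and $0.9\rho\le|x-y|\le1.1\rho$. There are at most
$Ce^{4\theta n}$ such pairs. For each of them, the ball $U=U_{x,y}$ of \eqref{eq-Uxy} has
radius at least $\rho$, and $2U$ lies in a fixed compact subset of $\V^o$. By
Lemmas~\ref{lem-volume}, \ref{lem-block} and~\ref{lem-tail} and the Borel--Cantelli lemma,
almost surely, for all large $n$, every such pair satisfies
\begin{equation}\label{eq-pairs}
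\omega_U\le n^{2/3},\qquad M(U)\ge e^{-n^{2/3}},\qquad
\dd^{\bar M_U}_{e^{-n}}\big(B_{\rho\eta}(x),B_{\rho\eta}(y);U\big)>e^{(a-\iota)n}.
\end{equation}
Here we used that the similarity from $\U$ to $U$ has ratio $4|x-y|\ge\rho$.

Let $u\in\V_\rho$, and consider a path from $u$ to $\partial B_\rho(u)$ covered by balls
of mass at most $\mu_n'=e^{-n-2n^{2/3}}$. Stop the path when it first reaches
$\partial B_\rho(u)$, and discard the balls that no longer meet it. A remaining ball of
radius at least $\rho/20$ would contain a ball of radius $\rho/20$ inside
$B_{1.1\rho}(u)$. For large $n$ this is excluded by Lemma~\ref{lem-volume}. So all the
remaining balls lie in $B_{1.1\rho}(u)$.

Let $x,y$ be grid points nearest to the two ends of the path. For large $n$ they form one
of our pairs, and $U=U_{x,y}$ contains $B_{1.1\rho}(u)$. By Lemma~\ref{lem-block}(b) and
\eqref{eq-pairs}, each remaining ball has $\bar M_U$-mass at most $e^{-n}$. By
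\eqref{eq-pairs} again, there are more than $e^{(a-\iota)n}$ of them. Thus
$\dd_{\mu_n'}(u,\partial B_\rho(u))>e^{(a-\iota)n}$ for large $n$, and monotonicity in
$\mu$ gives (ii).
\end{proof}

It remains to prove the two lemmas. In both proofs $\Omega=\DD$.

\begin{proof}[Proof of Lemma~\ref{lem-limit}]
Let $n$ be large and $n^{0.8}\le m\le n^{0.9}$. With probability at least $1/2$, the
conclusion of Proposition~\ref{prop-diam} holds and $M(\U)\ge e^{-n}$. On this event, put
$$\mu_k=\max\big\{e^{-k(m-n^{2/3})}M(\U),\,e^{-2n}\big\},\qquad k\ge0.$$
The proposition allows us to replace each ball in a chain at threshold $\mu_k$ by at most
$n^4N(m)$ balls inside it at threshold $\mu_{k+1}$. Starting from the single ball $\U$, we
obtain $\dd_{\mu_k}(-\frac18,\frac18;\U)\le(n^4N(m))^k$. For
$k=\lceil n/(m-n^{2/3})\rceil$ we have $\mu_k\le e^{-n}M(\U)$, and hence
$$N(n)\le\big(n^4N(m)\big)^k,\qquad k\le\frac nm\big(1+Cn^{-0.1}\big).$$
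The function $a(m)=m^{-1}\log N(m)$ is bounded on $[1,\infty)$ by Lemma~\ref{lem-crude}.
Taking logarithms therefore gives
\begin{equation}\label{eq-sub}
a(n)\le a(m)+Cn^{-0.1}\qquad\text{for }n^{0.8}\le m\le n^{0.9}.
\end{equation}

Now fix a large $m$ and any $n\ge m^{10/9}$. Set $n_0=n$ and $n_{j+1}=n_j^{0.9}$, and let
$J$ be the first index with $n_J^{0.8}\le m$. Since $0.9^2>0.8$, we also have
$m\le n_J^{0.9}$. Apply \eqref{eq-sub} to the pairs $(n_j,n_{j+1})$ for $j<J$, and to
$(n_J,m)$. As $n_j\ge2n_{j+1}$ for $j<J$ and $n_J\ge m$, the errors add up to at most
$Cm^{-0.1}$. So $\limsup_na(n)\le a(m)+Cm^{-0.1}$ for all large $m$, and the limit exists.
Its range is given by Lemma~\ref{lem-crude}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-tail}]
Let $B^\pm=B_\eta(\pm\frac18)$ and $\beta=C_0\sqrt{24\theta}$. Choose $\theta\in(0,1/5)$
so small that $a\beta<\iota$ and $\beta+\alpha\theta/2<1$. Suppose that the bound fails
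for arbitrarily large $n$; all limits below are taken along such $n$.

Put $n'=(1-\beta)n$. Lemma~\ref{lem-conc}, with $m=n$ and $\tau^2=24\theta n$, shows that
$\Delta_{n'}(B^-,B^+)\le e^{(a-\iota)n}$ with probability tending to $1$. Next, let
$$\mu=e^{-n'}M(\U),\qquad m=n'-\alpha\theta n/2+n^{2/3}\in[1,n].$$
With probability tending to $1$, we have $\mu\ge e^{-2n}$ and
$$M(B^\pm)\le\Lambda e^{-\alpha\theta n}\le e^{-\alpha\theta n/2}M(\U)
=\mu\,e^{m-n^{2/3}}.$$
Proposition~\ref{prop-diam} then joins $\pm\frac18$ to any point of $B^\pm$ by at most
$n^4N(m)$ balls in $B^\pm$ of $\bar M$-mass at most $e^{-n'}$. By the triangle inequality
and the definition of $N(n')$,
$$N(n')\le e^{(a-\iota)n}+2n^4N(m).$$
Take logarithms, divide by $n$, and use Lemma~\ref{lem-limit}. This gives
$$a(1-\beta)\le\max\big\{a-\iota,\ a(1-\beta-\alpha\theta/2)\big\},$$
which is impossible, since $a\beta<\iota$ and $a>0$.
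\end{proof}

\begin{remark}\label{rem-norm}
The measure $M$ and the functional $F$ are often normalized by
$\exp\{-\frac{\gamma^2}2\E h_\epsilon(z)^2\}$ rather than by $\epsilon^{\gamma^2/2}$. This
multiplies $M$ by a deterministic positive continuous function on $\V^o$, namely a power
of the conformal radius. The new measure is within a constant factor of the measure
$\E[M'\mid h]$ in the proof of Lemma~\ref{lem-volume}, so that lemma remains true, and
with it Section~\ref{sec-heat}. Proposition~\ref{prop-exponent} involves only balls in
compact subsets of $\V^o$, where masses change by a bounded factor. Hence
Theorem~\ref{thm-main} holds in this normalization too, with the same $\chi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} S.~Andres and N.~Kajino. Continuity and estimates of the Liouville heat
kernel with applications to spectral dimensions. \emph{Probab. Theory Related Fields} 166
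(2016), 713--752.

\bibitem{AKKM} S.~Andres, N.~Kajino, K.~Kavvadias and J.~Miller. Two-sided heat kernel
bounds for $\sqrt{8/3}$-Liouville Brownian motion. arXiv:2507.13269.

\bibitem{Barlow} M.~T.~Barlow. Diffusions on fractals. In \emph{Lectures on Probability
Theory and Statistics}, Lecture Notes in Math. 1690, Springer, 1998.

\bibitem{Ber15} N.~Berestycki. Diffusion in planar Liouville quantum gravity. \emph{Ann.
Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 947--964.

\bibitem{Ber25} N.~Berestycki. On the spectral geometry of Liouville quantum gravity.
arXiv:2512.02538.

\bibitem{BP} N.~Berestycki and E.~Powell. \emph{Gaussian Free Field and Liouville Quantum
Gravity}. Cambridge University Press, 2025.

\bibitem{DDDF} J.~Ding, J.~Dub\'edat, A.~Dunlap and H.~Falconet. Tightness of Liouville
first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. Inst. Hautes \'Etudes
Sci.} 132 (2020), 353--403.

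\bibitem{DD} J.~Ding and A.~Dunlap. Liouville first-passage percolation: subsequential
scaling limits at high temperature. \emph{Ann. Probab.} 47 (2019), 690--742.

\bibitem{DG} J.~Ding and E.~Gwynne. The fractal dimension of Liouville quantum gravity:
universality, monotonicity, and bounds. \emph{Comm. Math. Phys.} 374 (2020), 1877--1934.

\bibitem{DZZ} J.~Ding, O.~Zeitouni and F.~Zhang. Heat kernel for Liouville Brownian motion
and Liouville graph distance. \emph{Comm. Math. Phys.} 371 (2019), 561--618.
arXiv:1807.00422.

\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ.
\emph{Invent. Math.} 185 (2011), 333--393.

\bibitem{GRV14} C.~Garban, R.~Rhodes and V.~Vargas. On the heat kernel and the Dirichlet
form of Liouville Brownian motion. \emph{Electron. J. Probab.} 19 (2014), no.~96.

\bibitem{GRV16} C.~Garban, R.~Rhodes and V.~Vargas. Liouville Brownian motion. \emph{Ann.
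Probab.} 44 (2016), 3076--3110.

\bibitem{GM} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum
gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223 (2021), 213--333.

\bibitem{Kahane} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math.
Qu\'ebec} 9 (1985), 105--150.

\bibitem{MRVZ} P.~Maillard, R.~Rhodes, V.~Vargas and O.~Zeitouni. Liouville heat kernel:
regularity and bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016),
1281--1320.

\bibitem{Maurey} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1
(1991), 188--197.

\bibitem{RV} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a
review. \emph{Probab. Surv.} 11 (2014), 315--392.

\bibitem{Shen} Z.~Shen. On fundamental solutions of generalized Schr\"odinger operators.
\emph{J. Funct. Anal.} 167 (1999), 521--564.

\end{thebibliography}

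\end{document}
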